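\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Finite and inhomogeneous $\delta'$ stars]
{Ground state optimization for finite and inhomogeneous $\delta'$ leaky stars}
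\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study Schr\"odinger operators in the plane with a $\delta'$ interaction on an equilateral star, finite or infinite, with any number $N\ge2$ of edges. The coupling is an arbitrary bounded real function, which may differ from edge to edge. We prove that the spectral threshold does not decrease if the angles are made equal and the coupling is averaged over the edges. If the symmetrized operator has a negative ground-state eigenvalue, it is the only maximizer up to rotations, and a quadratic stability estimate holds for the angles. In particular, this proves a recent conjecture of Exner.
\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

Interactions concentrated on curves and graphs \cite{BLL13, BEL14} give rise to many extremal problems linking the spectrum to the shape of the support. For an attractive $\delta$ interaction on a star with $N$ edges of the same length, Exner and Lotoreichik \cite{EL18} showed that the principal eigenvalue is largest when all the angles are equal. For the $\delta'$ interaction, an isoperimetric inequality on closed contours is due to Lotoreichik \cite{Lo18}, open arcs were studied in \cite{JL16}, and the basic spectral properties of infinite stars were found by Pankrashkin and Vogel \cite{PV22}. Recently Exner \cite[Thm.~4.1]{Ex26} proved that the equiangular star is the unique maximizer among \emph{infinite} $\delta'$ stars with $N\ge3$ edges and a \emph{constant} strength $\beta>0$. He conjectured \cite[Sec.~5]{Ex26} that the symmetric configuration remains optimal when the strength varies along the edges, in particular for finite equilateral stars. He also pointed out that finite stars with constant $\beta$ can be treated by his comparison with the $\delta$ interaction, an argument which requires $N$ to be even.

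In this paper we prove the conjecture for all $N\ge2$, in a stronger form in which the coupling is optimized together with the geometry. Let the $j$th edge of an equilateral star $\Gamma$ carry the coupling $w_j(r)=\beta_j(r)^{-1}$, a bounded function, of either sign, of the distance from the vertex. We show in Theorem~\ref{thm:main} that the spectral threshold satisfies
$$
\lambda(\Gamma,w)\le\lambda(\tilde\Gamma,\bar w), \qquad \bar w:=\frac1N\sum_{j=1}^N w_j,
$$
where $\tilde\Gamma$ is the equiangular star with the coupling $\bar w$ on each edge. If the right-hand side is a negative eigenvalue, equality holds only in the symmetric situation, and the difference of the two sides controls the squared deviation of the angles from $2\pi/N$. A radial potential may be added.

Two ideas are taken from \cite{Ex26}: diagonalization of the radial part of the operator reduces the star to a family of problems on a loop, and a good trial function has phases which alternate from edge to edge as nearly as the parity of $N$ allows. The inequality proved there, however, is a lower bound for the Neumann-to-jump operator $Q$ on such functions. On a finite star the jump has to vanish beyond the ends of the edges. One therefore has to prescribe the jump and to bound $Q^{-1}$ from above, and here the Schwarz inequality $(v,Q^{-1}v)(v,Qv)\ge\|v\|^4$ points the wrong way. The missing estimate on the loop is our main new ingredient, and we prove it in the next section. Section~\ref{s:star} introduces the operators in the plane, and Section~\ref{s:main} contains the main result. In the appendix we answer another question from \cite{Ex19, Ex26}, which concerns repulsive $\delta$ interactions on a loop.

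\section{Preliminaries: prescribed jumps on a loop} \label{s:loop}

Let $N\ge2$ and $\theta_1<\dots<\theta_N<\theta_{N+1}:=\theta_1+2\pi$. We regard these numbers as points of the loop $\R/2\pi\Z$, count the indices modulo $N$, and put
$$
I_j:=(\theta_j,\theta_{j+1}),\quad \omega_j:=\theta_{j+1}-\theta_j,\quad \tilde\omega:=\frac{2\pi}N,\quad d(\omega):=\sum_{j=1}^N(\omega_j-\tilde\omega)^2 .
$$
For $f\in\bigoplus_j H^1(I_j)$ and $\tau>0$ we denote
$$
[f]_j:=f(\theta_j+)-f(\theta_j-),\qquad \EE_\tau[f]:=\sum_{j=1}^N\int_{I_j}\big(|f'|^2+\tau^2|f|^2\big)\,\D\theta .
$$
The following quantities are used throughout:
\begin{equation} \label{pc}
p:=\tilde\omega\Big\lfloor\frac N2\Big\rfloor,\qquad c:=-\cos p,\qquad
t(\tau):=\frac\tau2\,\frac{\sinh\tau\tilde\omega}{\cosh\tau\tilde\omega+c}\,.
\end{equation}
Thus $c=1$ for even $N$ and $c=\cos\frac\pi N$ for odd $N$; in both cases $0<c\le1$.

If $f(\theta_j+)=a$ and $f(\theta_{j+1}-)=b$ are given, the contribution of $I_j$ to $\EE_\tau[f]$ is smallest for the solution of $f''=\tau^2f$, and then it equals
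\begin{equation} \label{interval}
\frac{\tau}{\sinh x_j}\Big[\big(|a|^2+|b|^2\big)\cosh x_j-2\re(\bar ab)\Big],\qquad x_j:=\tau\omega_j .
\end{equation}
This gives a lower bound in the equidistant case.

\begin{proposition} \label{prop:lower}
If $d(\omega)=0$, then $\EE_\tau[f]\ge t(\tau)\sum_{j=1}^N|[f]_j|^2$ for all $f\in\bigoplus_j H^1(I_j)$.
\end{proposition}
\begin{proof}
Both sides are Hermitian forms invariant under the shift by $\tilde\omega$. It is therefore enough to consider functions with $f(\theta+\tilde\omega)=\ee^{ip'}f(\theta)$, where $p'\in\tilde\omega\Z$. Write $f(\theta_1\pm)=\pm\frac12g+ih$ with $g,h\in\C$, and let $x=\tau\tilde\omega$. Using \eqref{interval} with $a=\frac12g+ih$ and $b=\ee^{ip'}(-\frac12g+ih)$, we see that each interval contributes at least
$$
\frac{\tau}{\sinh x}\Big[\tfrac12(\cosh x+\cos p')|g|^2+2\sin p'\,\re(\bar gh)+2(\cosh x-\cos p')|h|^2\Big].
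$$
The minimum over $h$ is $\frac\tau2|g|^2\sinh x/(\cosh x-\cos p')$, and $-\cos p'\le c$.
\end{proof}

For a general configuration we want a function with the jumps $\ee^{ijp}$ whose energy does not exceed $Nt(\tau)$. The mean values at the points $\theta_j$ are at our disposal, and we choose each of them according to the lengths of the two adjacent intervals.

\begin{theorem} \label{thm:loop}
There is a Borel function $m$ on $(0,\infty)$, depending on $N$ only and satisfying $0<m\le t$, with the following property. For any configuration there are functions $f_\tau\in\bigoplus_j H^1(I_j)$, $\tau>0$, smooth in $(\tau,\theta)$ on each $(0,\infty)\times I_j$, such that $|f_\tau|\le1$, $[f_\tau]_j=\ee^{ijp}$ for all $j$, and
\begin{equation} \label{key}
\EE_\tau[f_\tau]\le\frac\tau2\sum_{j=1}^N\frac{\sinh\sigma_j}{\cosh\sigma_j+c\cosh\eta_j}\le Nt(\tau)-m(\tau)\,d(\omega),
\end{equation}
where $\sigma_j:=\frac\tau2(\omega_j+\omega_{j-1})$ and $\eta_j:=\frac\tau2(\omega_j-\omega_{j-1})$.
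\end{theorem}
\begin{proof}
Let $f_\tau$ solve $f''=\tau^2f$ in each $I_j$ with the boundary values
$$
f_\tau(\theta_j\pm)=\ee^{ijp}\big(\pm\tfrac12+ih_j\big),\qquad
h_j:=-\frac{\sin p\,\cosh\eta_j}{2(\cosh\sigma_j+c\cosh\eta_j)}\,;
$$
this is consistent because $\ee^{iNp}=1$. The jumps are as required. Since $|\eta_j|\le\sigma_j$, we have $|h_j|\le\frac12$, and $|f_\tau|\le1$ follows by the maximum principle. According to \eqref{interval}, the interval $I_j$ contributes to $\tau^{-1}\EE_\tau[f_\tau]$ the amount
\begin{multline*}
\frac{\big(\frac12+h_j^2+h_{j+1}^2\big)\cosh x_j-\frac c2+(h_j+h_{j+1})\sin p+2c\,h_jh_{j+1}}{\sinh x_j}\\
=F(x_j,h_j)+F(x_j,h_{j+1})-\frac{c\,(h_j-h_{j+1})^2}{\sinh x_j},
\end{multline*}
where
$$
F(x,h):=\frac{\frac14(\cosh x-c)+h\sin p+h^2(\cosh x+c)}{\sinh x}\,.
$$
The only term which couples different points is nonpositive, because $c>0$. Dropping it and regrouping the sum we get
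$$
\EE_\tau[f_\tau]\le\tau\sum_{j=1}^N\big[F(x_{j-1},h_j)+F(x_j,h_j)\big].
$$
Here $x_{j-1}=\sigma_j-\eta_j$ and $x_j=\sigma_j+\eta_j$. Omitting the index and putting $\Lambda:=2\sinh\sigma/(\cosh^2\sigma-\cosh^2\eta)$, we have
$$
\sum_\pm\coth(\sigma\pm\eta)=\Lambda\cosh\sigma,\qquad \sum_\pm\frac1{\sinh(\sigma\pm\eta)}=\Lambda\cosh\eta,
$$
and therefore
\begin{multline*}
\sum_\pm F(\sigma\pm\eta,h)=\Lambda\Big[\tfrac14(\cosh\sigma-c\cosh\eta)+h\sin p\,\cosh\eta\\
+h^2(\cosh\sigma+c\cosh\eta)\Big].
\end{multline*}
Our $h_j$ is the minimizer of this quadratic polynomial. In view of $c^2+\sin^2p=1$, the minimum is
$$
\frac{\Lambda}{4}\,\frac{\cosh^2\sigma-\cosh^2\eta}{\cosh\sigma+c\cosh\eta}=\frac12\Psi(\sigma,\eta),\qquad
\Psi(\sigma,\eta):=\frac{\sinh\sigma}{\cosh\sigma+c\cosh\eta}\,.
$$
This proves the first inequality in \eqref{key}.

To get the second one, note that for $\sigma>0$ we have $\Psi(\sigma,\eta)<\Psi(\sigma,0)$ unless $\eta=0$, and
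\begin{align*}
\partial_\sigma^2\Psi(\sigma,0)&=-\frac{(2-c^2+c\cosh\sigma)\sinh\sigma}{(\cosh\sigma+c)^3}<0,\\
\partial_\eta^2\Psi(\sigma,0)&=-\frac{c\sinh\sigma}{(\cosh\sigma+c)^2}<0,\qquad \partial_\sigma\partial_\eta\Psi(\sigma,0)=0.
\end{align*}
Put $\tilde\sigma:=\tau\tilde\omega$. For $(y,y')\in[0,2\pi]^2$ let $\sigma=\frac\tau2(y+y')$, $\eta=\frac\tau2(y-y')$, and
$$
B_\tau(y,y'):=\Psi(\tilde\sigma,0)+\partial_\sigma\Psi(\tilde\sigma,0)(\sigma-\tilde\sigma)-\Psi(\sigma,\eta).
$$
By the above relations, this smooth function is positive on the square except at the point $(\tilde\omega,\tilde\omega)$, where it vanishes together with its gradient and has a positive definite Hessian. By compactness,
$$
b(\tau):=\inf_{(y,y')\ne(\tilde\omega,\tilde\omega)}\frac{B_\tau(y,y')}{(y-\tilde\omega)^2+(y'-\tilde\omega)^2}>0,
$$
and $b$ is a Borel function, being an infimum of continuous ones. We now sum over the pairs $(y,y')=(\omega_j,\omega_{j-1})$. The linear terms cancel because $\sum_j\sigma_j=N\tilde\sigma$, hence
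$$
\sum_{j=1}^N\Psi(\sigma_j,\eta_j)\le N\Psi(\tilde\sigma,0)-2b(\tau)\,d(\omega).
$$
Since $t(\tau)=\frac\tau2\Psi(\tilde\sigma,0)$, the claim follows with $m(\tau):=\min\{\tau b(\tau),t(\tau)\}$.
\end{proof}

\begin{remark}
For even $N$ all the $h_j$ vanish, and the middle expression in \eqref{key} is $\frac\tau2\sum_j\tanh\frac{\tau\omega_j}2$. The theorem then comes down to the concavity of $\tanh$; it belongs to the circle of results on chains of alternating charges, for which see \cite{BKN20}. Its substance is the case of odd $N$.
\end{remark}

The way these two estimates work together is seen already on the loop, where they extend the maximization result of \cite[Thm.~2.2]{Ex26} to unequal couplings. Note that $t$ is an increasing bijection of $(0,\infty)$.

\begin{corollary} \label{cor:loop}
Let real numbers $w_1,\dots,w_N$ have the mean $\bar w>0$, and let $t(\kappa)=\bar w$. The lowest eigenvalue associated with the form $\|f'\|^2-\sum_jw_j|[f]_j|^2$ on $\bigoplus_jH^1(I_j)$ is at most $-\kappa^2$. Equality holds if and only if $d(\omega)=0$ and $w_1=\dots=w_N$.
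\end{corollary}
\begin{proof}
The form $\EE_\kappa[f]-\sum_jw_j|[f]_j|^2$ is at most $-m(\kappa)d(\omega)$ on $f_\kappa$. This gives the bound, which is strict if $d(\omega)>0$; by Proposition~\ref{prop:lower} it is attained in the symmetric case. If equality holds, then $d(\omega)=0$, and $f_\kappa$ is a null vector of two nonnegative forms, those with the couplings $w_j$ and $\bar w$. Subtracting them we get $(w_j-\bar w)[f_\kappa]_j=0$ for all $j$.
\end{proof}

\section{Stars with variable coupling} \label{s:star}

We pass to the plane, with polar coordinates $(r,\theta)$. Fix a nonempty open set $S\subset\R_+=(0,\infty)$. With the angles of the previous section we associate the star
$$
\Gamma=\bigcup_{j=1}^N\big\{(r\cos\theta_j,r\sin\theta_j):\,r\in S\big\}
$$
and the sectors $\Omega_j=\{r>0,\ \theta\in I_j\}$. The star with $d(\omega)=0$, unique up to rotations, is denoted by $\tilde\Gamma$. The main examples are $S=(0,\ell)$, the finite equilateral star, and $S=\R_+$.

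For $u\in\bigoplus_jH^1(\Omega_j)$ let $[u]_j:=u(\cdot,\theta_j+)-u(\cdot,\theta_j-)\in L^2(\R_+)$ be the difference of the traces on the $j$th ray; the gradient $\nabla u$ is always taken in each sector separately. Given real functions $w=(w_1,\dots,w_N)$ from $L^\infty(S)$ and a bounded real radial potential $V$, we consider the form
\begin{equation} \label{form}
q_{\Gamma,w}[u]:=\int_{\R^2}\big(|\nabla u|^2+V|u|^2\big)\,\D x-\sum_{j=1}^N\int_Sw_j\,|[u]_j|^2\,\D r
\end{equation}
on the domain
$$
\QQ_\Gamma:=\Big\{u\in\bigoplus_{j=1}^NH^1(\Omega_j):\ [u]_j=0\ \text{a.e. in } \R_+\setminus S\ \text{for all } j\Big\}.
$$
If $S=(0,\ell)$ with $\ell\le\infty$, this is the space $H^1(\R^2\setminus\overline\Gamma)$. The trace inequality $\|u\|^2_{L^2(\partial\Omega_j)}\le\varepsilon\|\nabla u\|^2_{L^2(\Omega_j)}+C_\varepsilon\|u\|^2_{L^2(\Omega_j)}$, valid for any $\varepsilon>0$ \cite[Lemma~2.6]{BEL14}, shows that the form is closed and bounded from below, and that the form norm is equivalent to that of $\bigoplus_jH^1(\Omega_j)$. We denote the associated self-adjoint operator in $L^2(\R^2)$ by $H_{\Gamma,w}$ and put
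$$
\lambda(\Gamma,w):=\inf\sigma(H_{\Gamma,w}),\qquad E_0:=\inf\sigma(-\Delta+V),
$$
so that $E_0=0$ if $V=0$. The symbol $\bar w$ stands both for the function $\frac1N\sum_jw_j$ and for the $N$-tuple $(\bar w,\dots,\bar w)$.

The operator studied in \cite{PV22, Ex26} corresponds to $V=0$, $S=\R_+$, and $w_j=\beta^{-1}$. One should keep in mind that $w_j=0$ means a Neumann cut. The absence of interaction is expressed by the constraint in $\QQ_\Gamma$.

\begin{proposition} \label{prop:basic}
{\rm (a)} $\lambda(\Gamma,w)\le E_0$. \\
{\rm (b)} If $f,f'\in L^2(\R_+,r\,\D r)$, then $\int_0^\infty\big(|f'|^2+(V-E_0)|f|^2\big)r\,\D r\ge0$. \\
{\rm (c)} The subspace $\QQ^0_\Gamma:=\{u\in\QQ_\Gamma:\,r^{-1}u\in L^2(\R^2)\}$ is dense in $\QQ_\Gamma$, and real functions can be approximated by real ones. \\
{\rm (d)} If $V=0$ and $S$ is bounded, the negative spectrum of $H_{\Gamma,w}$ is discrete.
\end{proposition}
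\begin{proof}
Claim (a) follows from $H^1(\R^2)\subset\QQ_\Gamma$, and (b) from the fact that $x\mapsto f(|x|)$ belongs to $H^1(\R^2\setminus\{0\})=H^1(\R^2)$.

(c) The truncations $u\min\{1,n/|u|\}$ converge to $u$ in each $H^1(\Omega_j)$, and their traces agree wherever those of $u$ do. We may thus suppose that $u$ is bounded. Let $\chi_n(r)$ be equal to zero for $r<n^{-2}$, to $\log(n^2r)/\log n$ for $n^{-2}\le r\le n^{-1}$, and to one for $r>n^{-1}$. Then $\chi_nu\in\QQ^0_\Gamma$, and $\chi_nu\to u$ because $\|\nabla\chi_n\|^2=2\pi/\log n$.

(d) Impose the Neumann condition on a circle centered at the vertex and enclosing $\Gamma$. The exterior part of the resulting lower bound is nonnegative, and the interior part has a compact resolvent.
\end{proof}

\section{Reduction to the edges and the main result} \label{s:main}

Our next step is a variational version of the Birman-Schwinger reduction, with the jump as the unknown. Fix an energy $E<E_0$ and put
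$$
\fk[u]:=\int_{\R^2}\big(|\nabla u|^2+(V-E)|u|^2\big)\,\D x,\qquad u\in\bigoplus_jH^1(\Omega_j).
$$
Applying Proposition~\ref{prop:basic}(b) on almost every ray we get
\begin{equation} \label{coercive}
\fk[u]\ge(E_0-E)\|u\|^2 .
\end{equation}
In the Hilbert space $\HH:=L^2(\R_+,r^{-1}\D r)$ consider the form
$$
\fl[f]:=\int_0^\infty\big(|f'|^2+(V-E)|f|^2\big)\,r\,\D r
$$
with the domain $\KK:=\{f\in\HH:\,f,f'\in L^2(\R_+,r\,\D r)\}$. By Proposition~\ref{prop:basic}(b) and the boundedness of $V$, it is equivalent to $\int_0^\infty(|f'|^2+|f|^2)r\,\D r$. Hence it is closed, and the associated self-adjoint operator $L$ is nonnegative with a trivial kernel. By the spectral theorem, there are a $\sigma$-finite measure space $(X,\mu)$, a measurable function $\tau:X\to(0,\infty)$, and a unitary map $f\mapsto\hat f$ of $\HH$ onto $L^2(X,\mu)$ which turns $L$ into multiplication by $\tau^2$. None of these objects depends on the angles. For $V=0$ the map is the Kontorovich--Lebedev transformation used in \cite{Ex26}, but we do not need its explicit form.

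In polar coordinates, a function $u$ belongs to $H^1(\Omega_j)$ and satisfies $r^{-1}u\in L^2(\Omega_j)$ if and only if $\theta\mapsto u(\cdot,\theta)$ lies in $L^2(I_j;\KK)\cap H^1(I_j;\HH)$. After the transformation in the radial variable this condition reads
\begin{equation} \label{membership}
\int_X\int_{I_j}\Big(|\partial_\theta\hat u(\xi,\theta)|^2+\big(1+\tau(\xi)^2\big)|\hat u(\xi,\theta)|^2\Big)\,\D\theta\,\D\mu(\xi)<\infty .
\end{equation}
The traces of $u$ are then the endpoint values of this $\HH$-valued function. If \eqref{membership} holds for all $j$, we thus have $[u]_j\in\HH$ and
\begin{equation} \label{fibers}
\fk[u]=\int_X\EE_{\tau(\xi)}[\hat u(\xi,\cdot)]\,\D\mu(\xi),\qquad \widehat{[u]_j}(\xi)=[\hat u(\xi,\cdot)]_j .
\end{equation}
Using the functions $t$ and $m$ from Section~\ref{s:loop}, we define for $g\in\HH$
$$
\ft[g]:=\int_Xt(\tau)|\hat g|^2\,\D\mu,\qquad \fm[g]:=\int_Xm(\tau)|\hat g|^2\,\D\mu,
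$$
and introduce the space of admissible jumps,
$$
\GG:=\{g\in\HH:\ \ft[g]<\infty,\ g=0\ \text{a.e. in }\R_+\setminus S\}.
$$
It contains $C_0^\infty(S)$, because $t(\tau)\le\frac\tau2$ and $C_0^\infty(S)\subset\KK$.

\begin{proposition} \label{prop:reduction}
{\rm (a)} For any star $\Gamma$ and any $g\in\GG$ there is a function $u_g\in\QQ^0_\Gamma$ such that $[u_g]_j=\ee^{ijp}g$ for all $j$ and
$$
\fk[u_g]\le N\ft[g]-d(\omega)\,\fm[g].
$$
In particular, $\GG\subset L^2(\R_+,\D r)$. \\
{\rm (b)} If $u\in\QQ^0_{\tilde\Gamma}$, then $[u]_j\in\GG$ for all $j$, and $\fk[u]\ge\sum_{j=1}^N\ft\big[[u]_j\big]$.
\end{proposition}
\begin{proof}
(a) Put $\hat u_g(\xi,\theta):=\hat g(\xi)f_{\tau(\xi)}(\theta)$ with $f_\tau$ from Theorem~\ref{thm:loop}. Condition \eqref{membership} holds, since $|f_\tau|\le1$ and $\EE_\tau[f_\tau]\le Nt(\tau)$. By \eqref{fibers} the jumps of $u_g$ are $\ee^{ijp}g$. They vanish outside $S$, so $u_g\in\QQ^0_\Gamma$, and the estimate is obtained by integrating \eqref{key} against $|\hat g|^2\D\mu$. Claim (b) follows from \eqref{fibers} and Proposition~\ref{prop:lower}.
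\end{proof}

The problem is now governed by a single form on a single edge,
$$
\fe[g]:=\ft[g]-\int_S\bar w\,|g|^2\,\D r,\qquad g\in\GG .
$$
Indeed, the jumps of $u_g$ have the same modulus on all the edges, so the couplings enter only through their mean, and Proposition~\ref{prop:reduction} yields
\begin{align}
q_{\Gamma,w}[u_g]-E\|u_g\|^2&\le N\fe[g]-d(\omega)\,\fm[g], && g\in\GG, \label{up}\\
q_{\tilde\Gamma,\bar w}[u]-E\|u\|^2&\ge\sum_{j=1}^N\fe\big[[u]_j\big], && u\in\QQ^0_{\tilde\Gamma}. \label{down}
\end{align}

For the equality case we need to know that the jump of a ground state does not vanish on a part of the edge. The semigroup generated by $H_{\Gamma,w}$ need not preserve positivity, but the form $\fe$ is better behaved.

\begin{proposition} \label{prop:positive}
Suppose that $\fe\ge0$ on $\GG$. Let $g_n\in\GG$ be real functions such that $\fe[g_n]\to0$ and $g_n\to g$ in $L^2(\R_+,\D r)$, where $g$ is not the zero function. Then $g\ne0$ a.e. in $S$.
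\end{proposition}
\begin{proof}
The partial fraction expansion
$$
\frac{\sinh x}{\cosh x-\cos p}=\sum_{l\in\Z}\frac{2x}{x^2+(p+2\pi l)^2}
$$
gives $t(\tau)=\tilde\omega^{-1}\sum_l\tau^2/(\tau^2+\nu_l^2)$, where $\nu_l:=(p+2\pi l)/\tilde\omega\ne0$. With $R_l:=(L+\nu_l^2)^{-1}$ we therefore have
\begin{equation} \label{series}
\ft[f]=\frac1{\tilde\omega}\sum_{l\in\Z}\Big(\|f\|_\HH^2-\nu_l^2\,(f,R_lf)_\HH\Big),\qquad f\in\HH,
\end{equation}
all the terms being nonnegative. In the variable $y=\log r$, the operator $L$ is the Friedrichs realization of $-\partial_y^2+\ee^{2y}(V(\ee^y)-E)$ in $L^2(\R)$. As $-\nu_l^2$ lies below the spectrum of this Sturm--Liouville operator, $R_l$ has a strictly positive integral kernel $G_l(r,r')$.

Let $f\in\GG$ be real, with the positive and negative parts $f_\pm$. If we replace $f$ by $|f|$, the $l$th bracket in \eqref{series} decreases by $4\nu_l^2(f_+,R_lf_-)_\HH\ge0$. Hence $|f|\in\GG$, and since $\fe[|f|]\ge0$, we find
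\begin{equation} \label{BD}
J(f_+,f_-)\le\fe[f],\qquad J(f_1,f_2):=\frac{4\nu_0^2}{\tilde\omega}\iint G_0(r,r')f_1(r)f_2(r')\,\frac{\D r\,\D r'}{rr'}\,.
\end{equation}

Changing the sign and passing to a subsequence if necessary, we may assume that $g_+$ is not the zero function and that $g_n\to g$ a.e. Take $0\le\varphi\in C_0^\infty(S)$ and $\varepsilon>0$. Since $\fe^{1/2}$ is a seminorm, $\fe[g_n-\varepsilon\varphi]\to\varepsilon^2\fe[\varphi]$. Thus \eqref{BD} and Fatou's lemma give
$$
J\big((g-\varepsilon\varphi)_+,(g-\varepsilon\varphi)_-\big)\le\varepsilon^2\fe[\varphi].
$$
We have $(g-\varepsilon\varphi)_-\ge\varepsilon\varphi\mathbf{1}_{\{g\le0\}}$. Dividing by $\varepsilon$ and letting $\varepsilon\to0+$, we obtain $J(g_+,\varphi\mathbf{1}_{\{g\le0\}})=0$ by monotone convergence. As $G_0>0$ and $\varphi$ is arbitrary, $g>0$ a.e. in $S$.
\end{proof}

We can now state and prove the main result.

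\begin{theorem} \label{thm:main}
Let $N\ge2$, let $S\subset\R_+$ be open and nonempty, and let $V$ be a bounded real radial potential. For any star $\Gamma$ and any real $w_1,\dots,w_N\in L^\infty(S)$ we have
\begin{equation} \label{main}
\lambda(\Gamma,w)\le\lambda(\tilde\Gamma,\bar w).
\end{equation}
Suppose, in addition, that $\lambda(\tilde\Gamma,\bar w)$ is an eigenvalue of $H_{\tilde\Gamma,\bar w}$ smaller than $E_0$. Then there is a $C>0$, depending only on $N$, $S$, $V$, and $\bar w$, such that
\begin{equation} \label{stability}
\lambda(\Gamma,w)\le\lambda(\tilde\Gamma,\bar w)-C\sum_{j=1}^N\Big(\omega_j-\frac{2\pi}N\Big)^2,
\end{equation}
and equality in \eqref{main} holds if and only if $\Gamma$ is equiangular and $w_1=\dots=w_N$ a.e. in $S$.
\end{theorem}
\begin{proof}
Write $\tilde\lambda:=\lambda(\tilde\Gamma,\bar w)$. By Proposition~\ref{prop:basic}(a) we have $\tilde\lambda\le E_0$, and \eqref{main} holds if $\tilde\lambda=E_0$. Otherwise take any $E\in(\tilde\lambda,E_0)$. By Proposition~\ref{prop:basic}(c), the left-hand side of \eqref{down} is negative for some $u\in\QQ^0_{\tilde\Gamma}$, hence $\fe[g]<0$ for some $g\in\GG$. Then \eqref{up} shows that $\lambda(\Gamma,w)<E$, and letting $E\to\tilde\lambda$ we get \eqref{main}.

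Under the additional assumption we choose $E=\tilde\lambda$. Inequality \eqref{up} applied to $\tilde\Gamma$ and $\bar w$ shows that $\fe\ge0$. Let $\psi$ be a real eigenfunction of $H_{\tilde\Gamma,\bar w}$ with the eigenvalue $E$. By \eqref{coercive},
$$
\sum_{j=1}^N\int_S\bar w\,[\psi]_j^2\,\D r=\fk[\psi]>0,
$$
so there is an index $j_0$ such that $g:=[\psi]_{j_0}$ satisfies $A:=\int_S\bar wg^2\,\D r>0$. Take real $\psi_n\in\QQ^0_{\tilde\Gamma}$ converging to $\psi$ in the form norm and put $g_n:=[\psi_n]_{j_0}\in\GG$. Then $g_n\to g$ in $L^2(\R_+,\D r)$. Furthermore, \eqref{down} and $\fe\ge0$ imply
$$
\fe[g_n]\to0,\qquad\text{and consequently}\qquad \ft[g_n]\to A .
$$
By Proposition~\ref{prop:reduction}(b) we have $\ft[g_n-g_{n'}]\le\fk[\psi_n-\psi_{n'}]$, so $\hat g_n$ converges in $L^2(X,t(\tau)\D\mu)$ to a function $\gamma$ with the squared norm $A>0$. Since $0<m\le t$, it follows that
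$$
\fm[g_n]\to M:=\int_Xm(\tau)|\gamma|^2\,\D\mu>0 .
$$
The numbers $A$ and $M$ are defined in terms of the symmetric problem alone.

Let $u_n:=u_{g_n}\in\QQ^0_\Gamma$. By \eqref{coercive} and Proposition~\ref{prop:reduction}(a), $\|u_n\|^2\le N\ft[g_n]/(E_0-E)$. If $d(\omega)>0$, the right-hand side of \eqref{up} evaluated at $g_n$ is negative for large $n$, and therefore
$$
\lambda(\Gamma,w)-E\le\lim_{n\to\infty}(E_0-E)\,\frac{N\fe[g_n]-d(\omega)\fm[g_n]}{N\ft[g_n]}=-\frac{(E_0-E)M}{NA}\,d(\omega).
$$
This is \eqref{stability}; for $d(\omega)=0$ that inequality coincides with \eqref{main}.

Finally, suppose that $\lambda(\Gamma,w)=E$. Then $d(\omega)=0$, so we may assume that $\Gamma=\tilde\Gamma$. The forms $q_{\tilde\Gamma,w}-E$ and $q_{\tilde\Gamma,\bar w}-E$ are both nonnegative, and by \eqref{up} both tend to zero on the sequence $u_n$. By the Schwarz inequality, the associated sesquilinear forms tend to zero on the pairs $(v,u_n)$ for any fixed $v\in\QQ_{\tilde\Gamma}$. Taking their difference, we get
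$$
\sum_{j=1}^N\ee^{ijp}\int_S(w_j-\bar w)\,g\,\overline{[v]_j}\,\D r=0 .
$$
Given $j$ and $\varphi\in C_0^\infty(S)$, choose $v=\varphi(r)(\theta_{j+1}-\theta)/\tilde\omega$ in $\Omega_j$ and $v=0$ in the other sectors. Its only nonzero jump is $[v]_j=\varphi$. Thus $(w_j-\bar w)g=0$ a.e. in $S$, and Proposition~\ref{prop:positive} gives $w_j=\bar w$ a.e. The converse implication is obvious.
\end{proof}

For $V=0$ and $w_1=\dots=w_N=\beta(\cdot)^{-1}$, inequality \eqref{main} is the statement conjectured in \cite[Sec.~5]{Ex26}. Let us single out two cases.

\begin{corollary}
Let $V=0$. \\
{\rm (a)} Consider the stars with $N\ge2$ edges of a length $\ell<\infty$ and the same bounded coupling function on each edge. If the equiangular star has a negative eigenvalue, then any star which is not equiangular has a strictly lower ground state. \\
{\rm (b)} For infinite stars with $N\ge3$ edges and a constant $\beta>0$, inequality \eqref{stability} holds with $C=C_N\beta^{-2}$, where $C_N>0$ depends on $N$ only.
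\end{corollary}
\begin{proof}
In case (a) the additional assumption of the theorem follows from Proposition~\ref{prop:basic}(d). In case (b) it follows from \cite{PV22}, by which the essential spectrum is $[-4\beta^{-2},\infty)$ and the discrete spectrum is nonempty. The dependence on $\beta$ is obtained by scaling.
\end{proof}

\begin{remark}
(a) Uniqueness cannot hold without an additional assumption: if $V=0$ and all $w_j\le0$, then $\lambda(\Gamma,w)=0$ for every star. \\
(b) The exponent two in \eqref{stability} cannot be lowered in general. Let $N$ be even, $w_j=\bar w>0$, and let $\lambda(\tilde\Gamma,\bar w)$ belong to the discrete spectrum. Multiplication by $(-1)^j$ in $\Omega_j$ changes the differences of traces in \eqref{form} into sums, so this eigenvalue is simple by the usual Perron--Frobenius argument. Rescaling the angular variable in each sector produces an analytic family of forms with a fixed domain. The eigenvalue is thus an analytic function of the angles near its maximum, and it differs from the maximal value by $O(d(\omega))$.
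\end{remark}

\section{Concluding remarks} \label{s:concl}

The proof uses little information about the radial operator, and it does not depend on the dimension. In $\R^n$, $n\ge3$, with cylindrical coordinates $(r,\theta,z)$, one can take for $S$ any nonempty open subset of $\R_+\times\R^{n-2}$, so that $\Gamma$ consists of $N$ congruent flat blades around a common axis, and let $w_j$ and $V$ depend on $(r,z)$. Theorem~\ref{thm:main} remains valid. One replaces $\D r$ by $\D r\,\D z$ and $f'$ by the gradient in $(r,z)$, and in Proposition~\ref{prop:basic}(c) one first cuts $u$ off at large $|z|$. The kernels $G_l$ are still positive, being Green's functions of a second-order elliptic operator in a connected domain, taken below its spectrum.

For $V=0$ and $N\ge3$ one can also place an Aharonov--Bohm flux $\Phi$ at the vertex. After a gauge transformation in each sector, this amounts to computing the jumps with the convention $u(r,\theta+2\pi)=\ee^{i\Phi}u(r,\theta)$. The number $p'$ in Proposition~\ref{prop:lower} then runs through $N^{-1}(\Phi+2\pi\Z)$, and in \eqref{pc} we take for $p$ an element of this set closest to $\pi$. Since $c\ge\cos\frac\pi N>0$, the proof of Theorem~\ref{thm:loop} is unchanged. Proposition~\ref{prop:basic}(a) follows using test functions supported in one sector. The eigenfunction $\psi$ need not be real, so Proposition~\ref{prop:positive} is applied to the real or imaginary parts of $g_n$. With these changes Theorem~\ref{thm:main} holds for every flux.

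Our results concern only the bottom of the spectrum and straight edges of the same length. We do not know, for instance, whether for odd $N$ the equiangular star also maximizes the sum of the two lowest eigenvalues.

\section*{Appendix}

In the notation of Section~\ref{s:loop}, let $\lambda_1^\delta$ be the lowest eigenvalue associated with the form $\|f'\|^2-\alpha\sum_j|f(\theta_j)|^2$ on $H^1(\R/2\pi\Z)$. It was shown in \cite{Ex19} that equidistant points maximize $\lambda_1^\delta$ in the attractive case, and in the repulsive case under restrictions on the coupling constant. The general repulsive case is listed as open in \cite[Rem.~2.2]{Ex26}. Related extremal problems for continuous functions are classically treated by Dubinin's dissymmetrization \cite{Du85}; here it is enough to prescribe the values at the points $\theta_j$ instead of the jumps.

\begin{propA}
For any $N\ge2$ and any $\alpha<0$, the equidistant configurations are the only maximizers of $\lambda_1^\delta$.
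\end{propA}
\begin{proof}
Let $k\in(0,\frac N2)$ solve $2k\tan\frac{k\tilde\omega}2=|\alpha|$, and let $s_j$ be the midpoint of $I_j$. For equidistant points, the function equal to $\cos k(\theta-s_j)$ in each $I_j$ is a positive eigenfunction, so $\lambda_1^\delta=k^2$. Let now $d(\omega)>0$. If $\omega_j\ge\pi/k$ for some $j$, the first Dirichlet eigenfunction of $I_j$, extended by zero, has the Rayleigh quotient at most $k^2$. It is not a ground state, because it vanishes on an interval, hence $\lambda_1^\delta<k^2$. If $\omega_j<\pi/k$ for all $j$, put $f(\theta):=\cos k(\theta-s_j)/\cos\frac{k\omega_j}2$ in $I_j$. Then $f(\theta_j)=1$, and
$$
\|f'\|^2-\alpha\sum_{j=1}^N|f(\theta_j)|^2-k^2\|f\|^2=2k\Big(N\tan\frac{k\tilde\omega}2-\sum_{j=1}^N\tan\frac{k\omega_j}2\Big)<0
$$
by the strict convexity of the tangent in $(0,\frac\pi2)$. Thus again $\lambda_1^\delta<k^2$.
\end{proof}

\end{document}
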